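# Instance-Optimal Differentially Private U-Statistics

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how accurately $\theta=\mathbb E[h(X_1,\dots,X_k)]$ can be estimated under $\epsilon$-differential privacy, separately for every integrable kernel $h$ and every distribution. Up to logarithmic factors, the local minimax risk is

$$\sum_{a=0}^k (n\epsilon)^{-a}\;\mathbb E\max_{|T|=a}\big|\hat h(T)-\theta\big|,$$

where $\hat h(T)$ averages the kernel over the $k$-tuples containing the index set $T$. The term $a=0$ is the error of the U-statistic, and the other terms are the cost of privacy. A single polynomial-time estimator attains this risk on every instance, with no knowledge of tails, variances or degeneracy. At every distribution, it is also essentially as accurate as any unbiased private estimator. We then find the local minimax risk over smaller neighborhoods, in which no individual can carry much weight. The resulting error bound is attainable in exponential time. Under the planted clique conjecture, polynomial-time estimators must lose a factor of nearly $\epsilon^{-1/4}$ against it, already for $k=2$.

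## 1 Introduction

Many parameters in testing, ranking and network analysis have the form $\theta=\mathbb E[h(X_1,\dots,X_k)]$. Without privacy, one theory covers all of them. The U-statistic is the best unbiased estimator [13], and Hoeffding's formula [14] gives its variance for each kernel and each distribution. The user does not need to know whether the kernel is degenerate, sparse or heavy-tailed.

Chaudhuri, Loh, Pandey and Sarkar [3] began to build a private counterpart. Generalizing an algorithm of Sealfon and Ullman [22], they reweight the data using local Hájek projections. Their error is nearly optimal in the worst case over non-degenerate sub-Gaussian kernels, and their method has since been used for confidence regions [21]. However, it needs bounds on the kernel and on the projections as input. Their lower bound for degenerate kernels concerns a fixed dataset, and they leave unbounded degenerate kernels open. We address the general question behind these cases: *given $h$ and a distribution, what is the best private error, and can one estimator always attain it?*

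**Contributions.**

1. We identify the optimal error of each instance, which is the quantity $\Psi$ displayed in the abstract. It bounds from below both the local minimax risk and the risk of every unbiased private estimator (Theorem 1).

2. We give a polynomial-time estimator that attains $\Psi$ on every instance, up to logarithmic factors (Theorem 2). It comes from a general mechanism that turns any relaxation of "delete a few individuals", subject to one closure property, into a private algorithm.

3. We determine the local minimax risk $\Phi_\lambda$ for a scale of smaller neighborhoods (Theorem 3). We show that the finest of these rates is computationally hard to attain (Theorem 4).

| Method | Time | Needs as input | Error |
|---|---|---|---|
| Chaudhuri et al. [3] | polynomial | range $C$ of $h$, radius $\xi$ of the projections | $\sqrt{\operatorname{var}U_n}+\frac{\xi}{n\epsilon}+\frac{C}{n^2\epsilon^2}$ |
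| Linder et al. [18] | $n^{\tilde O(1/\epsilon)}$ | range of $\theta$ | sampling error plus down sensitivity |
| Theorem 2 | polynomial | range of $\theta$ | $\Psi$ |
| Theorem 3 | $n^{\tilde O(1/\epsilon)}$ | range of $\theta$ | $\Phi_2\lesssim\Psi$ |
| Lower bounds (Theorem 1) | any | may know the instance | $\Psi$ and $\Phi_2$, on the respective neighborhoods |
| Lower bound (Theorem 4) | polynomial | may know $h$ | nearly $\epsilon^{-1/4}\Phi_2$ on some instances, under planted clique |

*Table 1: Guarantees for fixed $k$, omitting logarithmic factors and discretization error.*

Section 2 fixes the setting and reviews earlier tools. Section 3 states the statistical lower bounds. Section 4 gives the algorithm and the computational lower bound. Section 5 treats applications, and Section 6 lists limitations. Proofs are in the appendix.

## 2 Background and problem setup

An *instance* consists of a distribution $P$ on a standard Borel space $\mathcal X$ and a symmetric, $P^k$-integrable kernel $h:\mathcal X^k\to\mathbb R$. The data are $X=(X_1,\dots,X_n)\sim P^n$, and $\theta=\theta(P)=\mathbb Eh(X_1,\dots,X_k)$. The degree $k$ is fixed, while $h$ and $P$ may depend on $n$. Constants in $\lesssim$ and $\asymp$ depend only on $k$.

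Let $0<\epsilon\le1$. Our estimators receive a bound $R\ge|\theta|$ and a resolution $\gamma>0$, with $R/\gamma$ an integer. Put

$$m=\frac1\epsilon,\qquad \delta=\frac1{n\epsilon},\qquad \Lambda=\log\frac{nR}{\gamma},\qquad L=\lceil 4\Lambda m\rceil,\qquad M=2L.$$

We assume throughout that $n\ge3$ and $n\ge3k^2M$. Note that $m\le M\le10\Lambda m$. The notation $\tilde O$ hides powers of $\Lambda$.

### 2.1 U-statistics

The letter $S$ denotes a $k$-subset of $[n]$ unless stated otherwise. For $T\subseteq[n]$ with $|T|=a\le k$, the *local Hájek projection of order $a$* is

$$\hat h(T)=\binom{n-a}{k-a}^{-1}\sum_{S\supseteq T}h(X_S).$$

Thus $\hat h(\varnothing)$ is the U-statistic $U_n$, and order one gives the projections used in [3]. Our main quantity is

$$\Psi=\sum_{a=0}^k\delta^a\;\mathbb E\max_{|T|=a}|\hat h(T)-\theta|. \tag{1}$$

We also need a refinement. Write $z^T=\prod_{i\in T}z_i$. For $\lambda\in[2,\infty]$ and an array $d=(d_T)_{|T|=a}$, define

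$$N_\lambda(d)=\sup\Big\{\Big|\sum_T d_Tz^T\Big|:\ \|z\|_1\le m,\ \|z\|_\infty\le\lambda\Big\},$$

$$\Phi_\lambda=\sum_{a=0}^k n^{-a}\,\mathbb E\,N_\lambda\big((\hat h(T)-\theta)_{|T|=a}\big). \tag{2}$$

The choice $z=(m/a)\mathbf 1_T$ shows that $N_\infty(d)\asymp m^a\max_T|d_T|$. Hence $\Phi_2\le\Phi_\lambda\le\Phi_\infty\asymp\Psi$.

### 2.2 Differential privacy

An algorithm $\mathcal A$ is $\epsilon$-differentially private ($\epsilon$-DP) [10] if replacing one observation changes the probability of each event by a factor of at most $e^\epsilon$. For datasets $x,x'$ differing in $d$ positions and any $f\ge0$, it follows that

$$\mathbb Ef(\mathcal A(x'))\le e^{\epsilon d}\,\mathbb Ef(\mathcal A(x)). \tag{3}$$

Suppose a loss $\ell(t)$ on a finite set changes by at most one when an observation is replaced. Then sampling $t$ with probability proportional to $e^{-\epsilon\ell(t)/2}$ is $\epsilon$-DP [19].

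Our estimators read only the array $H_S=h(X_S)$. They remain private when all entries containing one index change arbitrarily, so they are also node-private for graphs.

### 2.3 Instance optimality and earlier tools

A constant estimator is perfect at one distribution, so optimality at $P$ needs a qualification. We use two: unbiasedness, and good performance on a neighborhood.

The neighborhood should contain perturbations hidden by sampling noise as well as those hidden by privacy. For the first kind, we replace $P$ by the empirical distribution of $X\sim P^n$. For the second, we move a $\delta$ fraction of its mass. Let $\mathcal N_\lambda(X)$ be the set of distributions $Q$ that put masses $q_1,\dots,q_n$ on $X_1,\dots,X_n$, where

$$\tfrac12\sum_i|q_i-1/n|\le\delta,\qquad \max_iq_i\le\lambda/n .$$

The *local risk* of an estimator is

$$\operatorname{Risk}_\lambda(\mathcal A)=\mathbb E_X\sup_{Q\in\mathcal N_\lambda(X)}\mathbb E_{X^*\sim Q^n}\big|\mathcal A(X^*)-\theta(Q)\big|. \tag{4}$$

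The case $\lambda=\infty$ is a total variation ball on the sampled points. The case $\lambda=2$ also forbids giving anyone more than twice their share.

Samples from $Q$ contain ties, so (4) could be dominated by values of $h$ on a $P^k$-null set. Statements about (4), and only those, use the following convention.

**(D)** *$P$ has no atoms, and $h=\theta(P)$ on tuples with a repeated entry.*

Any instance can be put in this form by attaching independent uniform labels to the observations and redefining $h$ on ties. This does not change $\theta$, $\Psi$, $\Phi_\lambda$ or the law of $(H_S)$.

Definition (4) is a distributional version of the dataset-level benchmarks of Asi and Duchi [1], Huang et al. [15] and Dick et al. [7].

Among algorithms, the closest work is the shifted inverse mechanism of Fang, Dong and Yi [11] and its extension to non-monotone functions by Linder et al. [18]. The latter attains the down sensitivity, which is the largest change caused by deleting $\tilde O(1/\epsilon)$ points, in time $n^{\tilde O(1/\epsilon)}$. Brown et al. [2] trade time against samples for monotone statistics.

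Efficient mechanisms exist for nonnegative sums over tuples [5, 9, 11]. In particular, the residual sensitivity of [9] is a polynomial in maximal partial counts, like (1). These mechanisms do not exploit cancellation among the terms, which is what makes degenerate U-statistics accurate. Efficient use of such cancellation is known for edge densities [4, 22] and for order-one projections [3].

## 3 Lower bounds

**Theorem 1.** *Let $(h,P)$ be any instance, and let $\mathcal A$ be any $\epsilon$-DP estimator, possibly depending on $h$ and $P$.*

*(i) If $\mathcal A$ is unbiased for $\theta(Q)$ at every finitely supported $Q$, then $\mathbb E_P|\mathcal A(X)-\theta|\gtrsim\Psi$.*

*(ii) Under (D), $\operatorname{Risk}_\lambda(\mathcal A)\gtrsim\Phi_\lambda$ for every $\lambda\in[2,\infty]$. In particular, $\operatorname{Risk}_\infty(\mathcal A)\gtrsim\Psi$.*

Part (i) is a private analogue of the classical optimality of $U_n$. It holds at $P$ itself and needs no convention. It is relevant for bounded kernels, where unbiased private estimators exist. Part (ii) places no restriction on the estimator or on the tails. The proof is in Appendix A.3.

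## 4 Main results

### 4.1 Key intuition

Consider a game that decides whether the parameter is at most $t$. The first player deletes $j$ individuals, trying to make the sum of $H_S-t$ over surviving tuples small. The second player then deletes $M-j$ individuals, trying to make it large.

Suppose one individual's data change. With one more move, the first player can delete that individual. The outcome is one that the second player could have forced in the original game. The values of the games on neighboring datasets therefore interleave, and interleaving is enough for privacy.

This argument never requires the moves to be actual deletions. It only requires that a move followed by one more deletion is again a move. We may therefore enlarge both players' move sets to polytopes, and the game becomes a linear program.

### 4.2 Proposed algorithm

For an array of weights $y=(y_S)$, let $y^{(i)}$ be $y$ with all entries $S\ni i$ set to zero.

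**Definition 1.** A *trimming family* is a sequence of compact sets $\mathcal W_0,\dots,\mathcal W_M$ of arrays with entries in $[0,1]$. We require $\mathcal W_0=\{\mathbf 1\}$, and $y^{(i)}\in\mathcal W_{j+1}$ whenever $j<M$, $y\in\mathcal W_j$ and $i\in[n]$.

Given such a family, put

$$V_j(t)=\min_{y\in\mathcal W_j}\ \max_{v\in\mathcal W_{M-j}}\ \sum_Sy_Sv_S(H_S-t).$$

> **Algorithm 1: MinMaxTrim**$(H,\mathcal W,\epsilon,R,\gamma)$
>
> 1. Let $\Gamma=\gamma\mathbb Z\cap[-R,R]$.
> 2. For $j=0,\dots,M$, let $\tau_j$ be the least $t\in\Gamma$ with $V_j(t)\le0$, or $R$ if there is none.
> 3. For $t\in\Gamma$, let $\ell(t)$ be the least $s\in\{0,\dots,L\}$ with $\tau_{L+s}\le t\le\tau_{L-s}$, or $L+1$ if there is none.
> 4. Return $t\in\Gamma$ with probability proportional to $e^{-\epsilon\ell(t)/2}$.

Steps 3 and 4 follow the shifted inverse mechanism [11]. The new ingredient is the relaxed game in Step 2.

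**Proposition 1.** *Algorithm 1 is $\epsilon$-DP for every trimming family. Let $\vartheta\in[-R,R]$ and $\rho\ge0$. Suppose that every $y\in\mathcal W_M$ satisfies $\sum_Sy_S>0$ and*

$$\Big|\sum_Sy_S(H_S-\vartheta)\Big|\le\rho\sum_Sy_S .$$

*Then the output is within $\rho+\gamma$ of $\vartheta$ with probability at least $1-e^{-\Lambda}$.*

We use two families. In the *exact family*, $\mathcal W_j$ consists of the arrays $y_S=\mathbb 1\{S\cap D=\varnothing\}$ with $|D|\le j$. Call the resulting estimator $\hat\theta_{\rm ex}$.

The *linear programming family* is a relaxation in the style of Sherali and Adams [23]. Here $\mathcal W_j$ consists of the arrays with entries in $[0,1]$ that can be written as

$$y_S=\sum_{T\subseteq S}(-1)^{|T|}u_T,$$

where $u_\varnothing=1$ and, for all $|T|<k$ and $i\notin T$,

$$0\le u_{T\cup\{i\}}\le u_T,\qquad \sum_{l\notin T}u_{T\cup\{l\}}\le(j-|T|)\,u_T. \tag{5}$$

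One should read $u_T$ as the extent to which all of $T$ is deleted. Call this estimator $\hat\theta_{\rm LP}$.

To describe its error, view an array $d=(d_T)_{|T|=a}$ as a symmetric function of $a$ indices that vanishes when an index repeats. Put $\operatorname{top}^0(d)=|d|$. For $a\ge1$, let $\operatorname{top}^a(d)$ be the sum of the $M$ largest of the numbers $\operatorname{top}^{a-1}(d_{i,\cdot})$, $i\in[n]$.

**Proposition 2.** *Both families are trimming families. Computing $\hat\theta_{\rm LP}$ takes $O(M\Lambda)$ linear programs, each with $O(n^k)$ variables and constraints. For every dataset and every $\vartheta\in[-R,R]$, with probability at least $1-e^{-\Lambda}$,*

$$|\hat\theta_{\rm LP}-\vartheta|\le\gamma+2\sum_{a=0}^k(k/n)^a\operatorname{top}^a\big((\hat h(T)-\vartheta)_{|T|=a}\big). \tag{6}$$

**Theorem 2 (Instance optimality in polynomial time).** *The estimator $\hat\theta_{\rm LP}$ is $\epsilon$-DP. For every instance with $|\theta|\le R$,*

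$$\mathbb E|\hat\theta_{\rm LP}-\theta|\lesssim\Lambda^k\Psi+\gamma .$$

*Under (D), moreover,*

$$\Psi\ \lesssim\ \inf_{\mathcal A\ \epsilon\text{-DP}}\operatorname{Risk}_\infty(\mathcal A)\ \le\ \operatorname{Risk}_\infty(\hat\theta_{\rm LP})\ \lesssim\ \Lambda^{2k}\Psi+\gamma .$$

The propositions are proved in Appendix A.1 and the theorem in Appendix A.4.

**Remark 1.** Bounding the terms $a\ge2$ of $\Psi$ by the range of $h$ recovers the rate of [3], without the inputs $\xi$ and $C$. The term $a=1$ is a distributional counterpart of the fixed-dataset lower bound in [3].

### 4.3 Application to different types of kernels

Let $\bar h_c(x_1,\dots,x_c)=\mathbb Eh(x_1,\dots,x_c,X_{c+1},\dots,X_k)-\theta$, and put

$$\zeta_{a,b}=\operatorname*{ess\,sup}_{x\in\mathcal X^a}\ \mathbb E\,\bar h_{a+b}(x,X_1,\dots,X_b)^2 .$$

Then $\zeta_{0,b}$ is the usual conditional variance $\zeta_b$.

**Proposition 3.** $\displaystyle\ \Psi\lesssim(\log n)^k\sum_{a+b\le k}(n\epsilon)^{-a}\,n^{-b/2}\sqrt{\zeta_{a,b}}$.

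By Hoeffding's formula, the terms with $a=0$ sum to a quantity of order $\sqrt{\operatorname{var}U_n}$. Each argument of the kernel is either averaged, at cost $n^{-1/2}$, or held fixed, at cost $(n\epsilon)^{-1}$. Similar quantities appear in the concentration bounds of Kim and Vu [17].

For heavy tails, (6) is sharper than $\Psi$.

**Corollary 1.** *Suppose $\zeta_b=0$ for $1\le b<r$, where $1\le r\le k$. Suppose also that $\|h-\theta\|_{L^p}\le\sigma$ for some $p\ge2$. Then*

$$\mathbb E|\hat\theta_{\rm LP}-\theta|\lesssim p^{k/2}\Lambda^k\sigma\big(n^{-r/2}+(n\epsilon)^{-r(1-1/p)}\big)+\gamma .$$

Taking $p\asymp\log n$ covers sub-Gaussian degenerate kernels, the case left open in [3]. The estimator is not told $r$, $p$ or $\sigma$. Both results are proved in Appendix A.6.

### 4.4 Smaller neighborhoods and a computational lower bound

The norm $N_2$ is sensitive to cancellation within small groups of individuals, so $\Phi_2$ can be much smaller than $\Psi$.

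**Theorem 3.** *For every instance with $|\theta|\le R$,*

$$\mathbb E|\hat\theta_{\rm ex}-\theta|\lesssim\Lambda^k\Phi_2+\gamma,\qquad \mathbb E|\hat\theta_{\rm LP}-\theta|\lesssim\Lambda^{(k+1)/2}\epsilon^{-(k-1)/2}\,\Phi_2+\gamma .$$

*Under (D), simultaneously for all $\lambda\in[2,\infty]$,*

$$\Phi_\lambda\ \lesssim\ \inf_{\mathcal A\ \epsilon\text{-DP}}\operatorname{Risk}_\lambda(\mathcal A)\ \le\ \operatorname{Risk}_\lambda(\hat\theta_{\rm ex})\ \lesssim\ \Lambda^{2k}\Phi_\lambda+\gamma .$$

The first bound can also be deduced from [18]. The other bounds are, to our knowledge, new.

We now show that a polynomial loss in $1/\epsilon$ is unavoidable for efficient estimators. We use the standard *planted clique conjecture*, for a problem introduced in [16]. It concerns tests between $G(N,1/2)$ and the same graph with a clique planted on $\lceil N^{1/2-\eta}\rceil$ random vertices. For each $\eta\in(0,1/2)$, it states that no randomized polynomial-time test has both error probabilities at most $1/3$ for all large $N$.

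**Theorem 4.** *Assume the planted clique conjecture. Let $k=2$ and $\eta\in(0,1/4)$. No algorithm has all of the following properties.*

1. *It receives $\epsilon$, the table of a kernel $h:[N]^2\to[-4,4]$ and $n$ observations, and it runs in polynomial time.*
2. *For every table, it is $\epsilon$-DP in the observations.*
3. *For all large $n$, all $\epsilon\in[n^{-3/4},1]$ and all $(h,P)$, its expected error is at most $\epsilon^{-1/4+\eta}\,\Phi_2+n^{-2}$.*

The proof is in Appendix A.5. Computational gaps caused by privacy were known for high-dimensional tasks such as sparse mean estimation [12]. Here the target is one pairwise statistic.

## 5 Applications

**1. Degenerate test statistics.** Goodness-of-fit and symmetry tests are calibrated using the limit law of a degenerate U-statistic. Our estimator preserves that law, whatever the order of degeneracy.

**Corollary 2.** *Fix an instance as in Corollary 1 with $p>2$, and an integer $R>|\theta|$. Let $\gamma=n^{-k}$. If $\epsilon\, n^{(p-2)/(2p-2)}/\log n\to\infty$, then $n^{r/2}(\hat\theta_{\rm LP}-U_n)\to0$ in probability.*

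**2. Sparse graph statistics.** Let the $X_i$ be uniform on the unit sphere in $\mathbb R^3$, and join two points when they are within distance $r_n \le 2$. Let $h$ be the indicator of a triangle. For $\epsilon\gtrsim1/(nr_n^2)$, the bound in [3] is $\tilde O(r_n^2/n+1/(n\epsilon)^2)$.

**Corollary 3.** *Let $\epsilon\ge4/(nr_n^2)$, $R=1$ and $\gamma=n^{-3}$. Then*

$$\mathbb E|\hat\theta_{\rm LP}-\theta|=\tilde O\Big(\frac{r_n^3}{n}+\frac{r_n^2}{n^2\epsilon^2}\Big).$$

*If $r_n$ is below an absolute constant, then $\Psi\gtrsim r_n^2/(n\epsilon)^2$.*

The private error thus improves by a factor $r_n^2$, and it is optimal in the senses of Theorem 1. The estimator reads only the graph and needs no preliminary estimate of $r_n$. Both corollaries are proved in Appendix A.6.

## 6 Discussion

The local Hájek projections of all orders determine the cost of privacy for each U-statistic, and linear programming attains that cost. Several limitations remain.

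- The bounds match only up to logarithmic factors, and we have not optimized their dependence on $k$.
- The local minimax statements refer to the neighborhoods in (4), under convention (D).
- The linear programs are polynomial in size but large, so a fast implementation would be valuable.
- For $k=2$, we place the best efficient ratio to $\Phi_2$ between roughly $\epsilon^{-1/4}$ and $\epsilon^{-1/2}$. Proposition 1 also accepts tighter trimming families, which may narrow this gap.

## Roadmap of Appendix

Appendix A.1 analyzes the algorithm on a fixed dataset. Appendix A.2 develops two lemmas on reweighted U-statistics. Appendices A.3, A.4 and A.5 prove the statistical lower bounds, the upper bounds and the computational lower bound. Appendix A.6 treats particular kernels.

## A.1 Analysis of the algorithm

**Proof of Proposition 1.** Let $H$ and $H'$ agree on all $S\not\ni i$, and use primes for quantities computed from $H'$. For $j<M$, $y\in\mathcal W_j$ and $v\in\mathcal W_{M-j-1}$,

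$$\sum_Sy^{(i)}_Sv_S(H'_S-t)=\sum_Sy_Sv^{(i)}_S(H_S-t).$$

Here $y^{(i)}\in\mathcal W_{j+1}$ and $v^{(i)}\in\mathcal W_{M-j}$. Choosing $y$ optimal for $V_j(t)$ gives $V'_{j+1}(t)\le V_j(t)$. Hence

$$\tau'_{j+1}\le\tau_j\qquad\text{and, symmetrically,}\qquad\tau_{j+1}\le\tau'_j .$$

If $\ell(t)=s<L$, then $\tau'_{L+s+1}\le t\le\tau'_{L-s-1}$, so $\ell'(t)\le s+1$. The same conclusion is trivial when $s\ge L$. By symmetry, $|\ell(t)-\ell'(t)|\le1$, which proves privacy.

Taking $H'=H$ shows that $\tau_j$ is nonincreasing in $j$. Since $\ell(\tau_L)=0$ and $|\Gamma|\le e^\Lambda$, the output has loss $L+1$ with probability at most $|\Gamma|e^{-\epsilon L/2}\le e^{-\Lambda}$. Otherwise it lies in $[\tau_M,\tau_0]$.

Because $\mathcal W_0=\{\mathbf 1\}$, the values $V_0(t)$ and $V_M(t)$ are the maximum and minimum of $\sum_Sy_S(H_S-t)$ over $\mathcal W_M$. By hypothesis, $V_0(t)\le0$ for $t\ge\vartheta+\rho$, and $V_M(t)>0$ for $t<\vartheta-\rho$. As $|\vartheta|\le R$, this gives $\tau_0\le\vartheta+\rho+\gamma$ and $\tau_M\ge\vartheta-\rho$. ∎

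**Proof of Proposition 2.** The exact family clearly satisfies Definition 1.

For the linear programming family, (5) with $j=0$ forces $u_T=0$ for all $T\ne\varnothing$, so $\mathcal W_0=\{\mathbf 1\}$. Now let $u$ satisfy (5) for $j$, and set $u'_T=u_{T\setminus\{i\}}$. The first inequalities in (5) are preserved. If $i\notin T$, then

$$\sum_{l\notin T}u'_{T\cup\{l\}}\le u_T+(j-|T|)u_T=(j+1-|T|)u'_T .$$

If $i\in T$, the same bound follows from (5) applied to $T\setminus\{i\}$. So $u'$ satisfies (5) for $j+1$. The array it defines equals $y_S$ when $i\notin S$. When $i\in S$, the terms cancel in pairs. This array is therefore $y^{(i)}$, as required. It also follows that the linear programming family contains the exact family.

Dualizing the inner maximum turns $V_j(t)$ into a linear program of the stated size. Since the weights are nonnegative, $V_j$ is nonincreasing in $t$, so binary search finds $\tau_j$. The loss $\ell$ is constant on $O(M)$ intervals, which makes Step 4 efficient.

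For accuracy, take $y\in\mathcal W_M$. Then

$$\sum_Sy_S(H_S-\vartheta)=\sum_{|T|\le k}(-1)^{|T|}u_T\binom{n-|T|}{k-|T|}\big(\hat h(T)-\vartheta\big).$$

By (5), for nonnegative $b_l$, the sum $\sum_{l\notin T}u_{T\cup\{l\}}b_l$ is at most $u_T$ times the sum of the $M$ largest $b_l$. Iterating gives

$$\sum_{|T|=a}u_T|d_T|\le\operatorname{top}^a(d)/a!\,,$$

and in particular $\sum_{|T|=a}u_T\le M^a/a!$. Also $\binom{n-a}{k-a}\le(k/n)^a\binom nk$. Since $kM/n\le1/3$, the same expansion applied to the all-ones array yields

$$\sum_Sy_S\ge(2-e^{1/3})\binom nk\ge\frac12\binom nk. \tag{A.1}$$

Proposition 1 now gives (6). ∎

Outputs lie in $[-R,R]$. An event of probability $e^{-\Lambda}$ therefore adds at most $2Re^{-\Lambda}\le\gamma$ to $\mathbb E|\hat\theta-\theta|$. We use this below without comment.

## A.2 Reweighted U-statistics

Define the homogeneous multilinear polynomial

$$F(w)=\sum_S\big(h(X_S)-\theta\big)w^S,\qquad w\in\mathbb R^n,$$

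and write $\nabla^aF(w)=(\partial_TF(w))_{|T|=a}$. Then $\partial_TF(\mathbf 1)=\binom{n-a}{k-a}(\hat h(T)-\theta)$. Setting $G_\lambda(w)=\sum_{a=0}^kN_\lambda(\nabla^aF(w))$, we obtain

$$\mathbb E\,G_\lambda(\mathbf 1)\asymp n^k\Phi_\lambda. \tag{A.2}$$

Taylor's formula $F(w+z)=\sum_T\partial_TF(w)z^T$ shows that, for $s\ge1$,

$$|F(w+z)|\le s^kG_\lambda(w)\quad\text{whenever }\|z\|_1\le sm\text{ and }\|z\|_\infty\le s\lambda. \tag{A.3}$$

We repeatedly use two elementary facts.

- **Shrinking.** $N_\lambda((v^Td_T)_T)\le N_\lambda(d)$ for $v\in[0,1]^n$. In particular, zeroing the entries with $T\not\subseteq B$ does not increase $N_\lambda$. We call this *restriction to $B$*.
- **Interpolation.** The coefficients of a polynomial of degree at most $k$ are fixed linear combinations of its values on any product grid with $k+1$ points per axis.

For $x\in\mathcal X^a$, the Hoeffding components of $h(x,\cdot)-\theta$ are

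$$g_{a,b}(x;x'_1,\dots,x'_b)=\sum_{A\subseteq[b]}(-1)^{b-|A|}\,\bar h_{a+|A|}(x,x'_A).$$

Each is *canonical*, meaning that it integrates to zero in every $x'_l$. Fix $a$. For $B\subseteq[n]$, define the array $W_b(B)$, indexed by $|T|=a$, by

$$W_b(B)_T=\mathbb 1\{T\subseteq B\}\sum_{A\subseteq B\setminus T,\ |A|=b}g_{a,b}(X_T;X_A).$$

For $B\subseteq J$, the restriction of $\mathbb E[W_b(J)\mid X_B]$ to $B$ equals $W_b(B)$. The Hoeffding decomposition reads

$$\big(\mathbb 1\{T\subseteq B\}\,\partial_TF(\mathbf 1_B)\big)_T=\sum_{b=0}^{k-a}\binom{|B|-a-b}{k-a-b}W_b(B), \tag{A.4}$$

where terms with $|B|<a+b$ are zero.

The first lemma is the standard noise-operator argument for separating Hoeffding components.

**Lemma A.1.** *Let $J\subseteq[n]$, let $\beta_0,\dots,\beta_{k-a}$ be real, and put $W=\sum_b\beta_bW_b(J)$. Then $|\beta_b|\,\mathbb EN_\lambda(W_b(J))\lesssim\mathbb EN_\lambda(W)$ for each $b$.*

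*Proof.* Form $B$ by keeping each element of $J$ independently with probability $t$. Restrict $\mathbb E[W\mid X_B]$ to $B$, and average over $B$. The result is $\sum_bt^{a+b}\beta_bW_b(J)$. By shrinking and Jensen's inequality, its expected norm is at most $\mathbb EN_\lambda(W)$ for every $t\in[0,1]$. Interpolate in $t$. ∎

**Lemma A.2.** *For $s\ge1$ and deterministic $w\in[0,s]^n$,*

$$\mathbb EN_\lambda(\nabla^aF(w))\lesssim s^k\,\mathbb EN_\lambda(\nabla^aF(\mathbf 1)).$$

*Proof.* Let $D(w)=(w^T\partial_TF(w))_T$. By (A.4), Jensen's inequality and Lemma A.1, every $B$ satisfies

$$\mathbb EN_\lambda(D(\mathbf 1_B))\le\sum_b\binom{n-a-b}{k-a-b}\mathbb EN_\lambda(W_b([n]))\lesssim\mathbb EN_\lambda(\nabla^aF(\mathbf 1)).$$

The map $D$ is multilinear and homogeneous of degree $k$. Thus $D(w)=s^k\,\mathbb E_BD(\mathbf 1_B)$, where $B$ contains each $i$ independently with probability $w_i/s$. This proves the bound with $D(w)$ in place of $\nabla^aF(w)$.

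If every $w_i\ge1$, shrinking gives $N_\lambda(\nabla^aF(w))\le N_\lambda(D(w))$, and we are done. For general $w$, the array $\nabla^aF(w+t\mathbf 1)$ is a polynomial in $t$ of degree at most $k$. Interpolate its value at $t=0$ from $t=1,\dots,k+1$. ∎

## A.3 Proof of Theorem 1

The standing assumptions give $n\ge24k^2m$, which is all that we use.

**Part (i).** Randomly permuting the input preserves privacy, unbiasedness and risk. We may therefore assume that $\mathcal A$ is symmetric.

Unbiasedness on a finite support is an identity between homogeneous polynomials in the masses. Comparing coefficients gives $\mathbb E\mathcal A(x)=U_n(x)$ for every dataset $x$, as in [13].

Fix $x$, and put $\operatorname{err}(x)=\mathbb E|\mathcal A(x)-\theta|$. By (3), every $x'$ within Hamming distance $d$ of $x$ satisfies

$$|U_n(x')-\theta|\le e^{\epsilon d}\operatorname{err}(x). \tag{A.5}$$

It suffices to prove $\delta^a|\hat h(T)-\theta|\lesssim\operatorname{err}(x)$ for each $T$ with $|T|=a$. The case $a=0$ is (A.5).

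For $a\ge1$, take positive integers $\sigma=(\sigma_i)_{i\in T}$ with sum $|\sigma|\le n$. Build $x'$ from $\sigma_i$ copies of each $x_i$, $i\in T$, and a uniformly random set of $n-|\sigma|$ observations outside $T$. After reordering, $x'$ differs from $x$ in at most $|\sigma|$ positions. The average of $\binom nk(U_n(x')-\theta)$ is

$$f(\sigma)=\sum_{j\in\mathbb Z_{\ge0}^T,\ |j|\le k}\bar g(j)\,\binom{n-|\sigma|}{k-|j|}\prod_{i\in T}\binom{\sigma_i}{j_i}.$$

Here $\bar g(j)$ is the average of $h-\theta$ over tuples made of $j_i$ copies of each $x_i$ and $k-|j|$ distinct indices outside $T$. In particular, $\bar g(\mathbf 1_T)=\hat h(T)-\theta$.

The right side is a polynomial in $\sigma$ of degree at most $k$. By (A.5), $|f|\lesssim n^k\operatorname{err}(x)$ on the grid $\{\lceil m\rceil,2\lceil m\rceil,\dots,(k+1)\lceil m\rceil\}^T$. By interpolation, each coefficient of total degree $d$ is $\lesssim n^km^{-d}\operatorname{err}(x)$ in absolute value.

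For $A\subseteq T$, let

$$\Delta_A=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}f(\mathbf 1_{A'}).$$

This is the sum of the coefficients of the monomials whose set of variables is exactly $A$. Hence $|\Delta_A|\lesssim n^km^{-|A|}\operatorname{err}(x)$. On the other hand, repeated use of Pascal's identity gives

$$\Delta_A=\binom{n-|A|}{k-|A|}\sum_{J\subseteq A}(-1)^{|A\setminus J|}\,\bar g(\mathbf 1_J).$$

By Möbius inversion,

$$|\bar g(\mathbf 1_T)|\le\sum_{A\subseteq T}\frac{|\Delta_A|}{\binom{n-|A|}{k-|A|}}\lesssim\delta^{-a}\operatorname{err}(x).$$

Take the maximum over $T$, and average over $x\sim P^n$. ∎

**Part (ii).** Let $r(X)$ denote the supremum in (4), and assume that $\mathbb Er(X)<\infty$. Under (D), a distribution $Q$ with masses $q$ satisfies

$$\theta(Q)=\theta+k!\,F(q). \tag{A.6}$$

Let $Q_0$ be the distribution with masses $q^0=\mathbf 1/n$.

*Step 1: sampling error.* Draw $X^*\sim Q_0^n$ using i.i.d. uniform indices $I$, and let $J$ be the set of indices never drawn. Since $\mathbb E|J|\ge n/4$ and $|J|\le n$, we have $|J|\ge n/8$ with probability at least $1/7$.

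Condition on such an $I$. Then $\mathcal A(X^*)$ is independent of $X_J$. For a centered random variable $Z$ and a constant $c$, we have $\mathbb E|Z-c|\ge\mathbb E|Z|/2$. Conditioning on $X_J$ and applying Jensen's inequality therefore gives

$$\mathbb E\big[\,|\mathcal A(X^*)-\theta(Q_0)|\ \big|\ I\,\big]\ \ge\ \frac{k!}{2n^k}\,\mathbb E\big|\mathbb E[F(\mathbf 1)\mid X_J]\big| .$$

With $a=0$, we have $\mathbb E[F(\mathbf 1)\mid X_J]=\sum_b\binom{n-b}{k-b}W_b(J)$. Moreover, $W_b([n])$ is $\binom nb/\binom{|J|}b\lesssim1$ times the average of $W_b(J')$ over sets with $|J'|=|J|$. Lemma A.1 yields

$$\mathbb E|F(\mathbf 1)|\lesssim\sum_b\binom{n-b}{k-b}\mathbb E|W_b(J)|\lesssim\mathbb E\big|\mathbb E[F(\mathbf 1)\mid X_J]\big| .$$

Hence $\mathbb E|F(q^0)|\lesssim\mathbb Er(X)$.

*Step 2: privacy.* Fix $X$ and $Q\in\mathcal N_\lambda(X)$. Couple samples from $Q$ and $Q_0$ so that their Hamming distance $d$ has mean at most $n\delta=1/\epsilon$. By (3) and the triangle inequality, the sum of the risks at $Q$ and $Q_0$ is at least

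$$\mathbb E[e^{-\epsilon d}]\,|\theta(Q)-\theta(Q_0)|\ge e^{-1}|\theta(Q)-\theta(Q_0)| .$$

Combined with (A.6) and Step 1, this gives

$$\mathbb E\sup_{Q\in\mathcal N_\lambda(X)}|F(q)|\lesssim\mathbb Er(X). \tag{A.7}$$

*Step 3: extracting each order.* Let $\|z\|_1\le m$ and $\|z\|_\infty\le\lambda$, and split $z=z^+-z^-$ into positive and negative parts. For $s,t\in[0,1/2]$, put $w=\mathbf 1+sz^++tz^-$.

The masses $w/\|w\|_1$ define a member of $\mathcal N_\lambda(X)$, because $1+\lambda/2\le\lambda$ and $\|w-\mathbf 1\|_1\le m$. By homogeneity, $|F(w)|\le(2n)^k\sup_Q|F(q)|$.

The degree-$a$ part of the polynomial $(s,t)\mapsto F(w)$, evaluated at $(1,-1)$, is $\sum_{|T|=a}\partial_TF(\mathbf 1)z^T$. Interpolation therefore gives $G_\lambda(\mathbf 1)\lesssim n^k\sup_Q|F(q)|$. Now (A.2) and (A.7) finish the proof. ∎

## A.4 Proofs of Theorems 2 and 3

Privacy is Proposition 1, and the lower bounds are Theorem 1.

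**Risk at $P$.** For $\hat\theta_{\rm LP}$, apply (6) with $\vartheta=\theta$ and $\operatorname{top}^a(d)\le M^a\max_T|d_T|$. This gives the bound $\Lambda^k\Psi+\gamma$.

For the exact family, deleting $D$ gives $\sum_Sy_S(H_S-\theta)=F(\mathbf 1-\mathbf 1_D)$. By (A.3), this is at most $(10\Lambda)^kG_2(\mathbf 1)$ in absolute value. Proposition 1, (A.1) and (A.2) give the bound $\Lambda^k\Phi_2+\gamma$.

**Local risk.** Fix $X$ and $Q\in\mathcal N_\lambda(X)$. Let $c_i$ count the occurrences of $X_i$ in $X^*\sim Q^n$. Couple each draw maximally with a uniform draw, and let $c^0$ be the counts of the uniform draws. The law of $c^0$ depends on neither $X$ nor $Q$.

The number of disagreeing draws is binomial with mean at most $m$. By Chernoff and union bounds, there is an absolute constant $C$ such that, with probability at least $1-e^{-\Lambda}$,

$$\|c-c^0\|_1\le C\Lambda m,\qquad\|c\|_\infty\le C\Lambda\lambda,\qquad\|c^0\|_\infty\le C\Lambda .$$

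Work on this event. By (D), tuples with ties contribute zero to any sum of $h-\theta$.

For the exact family, deleting at most $M$ points of $X^*$ leaves counts $c'\le c$ with $\|c-c'\|_1\le M$. The surviving sum of $h-\theta$ is $F(c')$. By (A.3), $|F(c')|\lesssim\Lambda^kG_\lambda(c^0)$.

For the linear programming family, take $\lambda=\infty$. Consider the sum of $h-\theta$ over the tuples of $X^*$ that contain $a$ given positions. It is zero if those positions contain a tie. Otherwise it equals $\partial_TF(c)$ for some $|T|=a$. Taylor expansion around $c^0$ gives

$$M^a\max_{|T|=a}|\partial_TF(c)|\le\sum_{b=0}^{k-a}M^a(C\Lambda m)^b\max_{|T|=a+b}|\partial_TF(c^0)|\lesssim\Lambda^kG_\infty(c^0).$$

In both cases, Propositions 1 and 2 with $\vartheta=\theta$, together with (A.1), yield

$$\mathbb E_{X^*}|\hat\theta(X^*)-\theta|\lesssim\gamma+\Lambda^kn^{-k}\,\mathbb E_{c^0}\big[G_\lambda(c^0)\,\mathbb 1\{\|c^0\|_\infty\le C\Lambda\}\big].$$

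The right side does not depend on $Q$. By Lemma A.2 and (A.2), its expectation over $X$ is $\lesssim\gamma+\Lambda^{2k}\Phi_\lambda$.

It remains to replace $\theta$ by $\theta(Q)$. The vector $z=nq-\mathbf 1$ has $\|z\|_1\le2m$ and $\|z\|_\infty\le\lambda$. So (A.6) and (A.3) give $|\theta(Q)-\theta|\lesssim n^{-k}G_\lambda(\mathbf 1)$ uniformly in $Q$. The expectation of this bound is $\lesssim\Phi_\lambda$.

**Comparing $\hat\theta_{\rm LP}$ with $\Phi_2$.** We use hypercontractivity [20, Theorems 9.21 and 9.22]. If $f$ is a polynomial of degree at most $b$ in independent random signs and $p\ge2$, then

$$\|f\|_p\le p^{b/2}\|f\|_2,\qquad\|f\|_2\le e^b\|f\|_1. \tag{A.8}$$

Let $\rho_i^2=\sum_{T\ni i}(\partial_TF(\mathbf 1))^2$. Applying Cauchy–Schwarz to the inner $a-1$ levels gives, for $a\ge1$,

$$\operatorname{top}^a(\nabla^aF(\mathbf 1))\lesssim M^{(a-1)/2}\operatorname{top}^1(\rho).$$

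Let $\xi$ be a vector of independent random signs. Since

$$\partial_iF(\mathbf 1+\xi)=\sum_{T\ni i}\partial_TF(\mathbf 1)\,\xi^{T\setminus\{i\}},$$

inequality (A.8) gives $\rho_i\lesssim\mathbb E_\xi|\partial_iF(\mathbf 1+\xi)|$. The norm $\operatorname{top}^1$ is monotone and is at most $(M/m)N_2$. By Jensen's inequality and Lemma A.2,

$$\mathbb E\operatorname{top}^1(\rho)\lesssim\Lambda\,\mathbb EN_2(\nabla^1F(\mathbf 1+\xi))\lesssim\Lambda n^k\Phi_2 .$$

Substituting into (6) completes the proof. ∎

## A.5 Proof of Theorem 4

Suppose that $\mathcal A$ has the three properties. For large $N$, set

$$K=\lceil N^{1/2-\eta}\rceil,\qquad n=\lceil N^2/K\rceil,\qquad b=n/N,\qquad\epsilon=\frac1{20Kb}.$$

Then $\epsilon\asymp1/N$, $\epsilon\ge n^{-3/4}$, $\delta=20K/N$ and $b\ge\sqrt N\ge K$.

Let $A$ be the $\pm1$ adjacency matrix of the input graph, with zero diagonal. Let $\bar A_x$ be its row means and $\bar A$ its overall mean. Define

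$$h(x,y)=A_{xy}-\bar A_x-\bar A_y+\bar A .$$

Then $|h|\le4$, and every row of $h$ sums to zero. The test runs $\mathcal A$ on $n$ uniform draws from $[N]$. It declares a clique if the output exceeds $K^2/(4N^2)$.

For the analysis, let $\mathcal C$ be the planted clique, with $\mathcal C=\varnothing$ under the null. Let $P$ be uniform on $\mathcal V=[N]\setminus\mathcal C$. For vertex sets $S,S'$, write $h(S,S')$ for the sum of $h$ over $S\times S'$.

**Properties of the graph.** By Hoeffding's inequality and union bounds, the following hold with probability $1-o(1)$ under either hypothesis.

1. $|\bar A_x|\lesssim\sqrt{\log N/N}$ for all $x$. The clique contributes at most $K/N$. Hence $|h-A|\lesssim\sqrt{\log N/N}$ entrywise.
2. $|h(\{x\},\mathcal C)|\lesssim\sqrt{K\log N}$ for all $x\in\mathcal V$.
3. $|h(S,S')|\lesssim K^{3/2}\sqrt{\log N}$ for all $S,S'\subseteq\mathcal V$ of size at most $K$.

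For item 3, $A(S,S')$ is a sum of at most $K^2$ independent centered terms bounded by 2, and there are at most $(N+1)^{2K}$ pairs. Item 1 transfers the bounds in items 2 and 3 from $A$ to $h$.

Fix such a graph. Because the rows of $h$ sum to zero,

$$\theta(P)=\frac{h(\mathcal C,\mathcal C)}{|\mathcal V|^2},\qquad\mathbb Eh(x,X_1)=-\frac{h(\{x\},\mathcal C)}{|\mathcal V|}.$$

So $\theta(P)=0$ under the null, and $\theta(P)=(1+o(1))K^2/N^2$ under the alternative. Also $|\mathbb Eh(x,X_1)|\lesssim\sqrt{K\log N}/N$ on $\mathcal V$, and the same bound holds for $|\theta(P)|$.

**Bounding $\Phi_2$.** We claim that, under both hypotheses,

$$\Phi_2\lesssim\frac{K^{3/2}\sqrt{\log N}}{N^2}. \tag{A.9}$$

The term $a=0$ is $\lesssim\sqrt{\zeta_1/n}+1/n\lesssim K\sqrt{\log N}/N^2$.

By Hoeffding's inequality, the term $a=1$ is at most

$$\delta\,\mathbb E\max_i|\hat h(\{i\})-\theta|\lesssim\frac KN\Big(\frac{\sqrt{K\log N}}N+\sqrt{\frac{\log n}n}\Big),$$

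which satisfies the claimed bound.

For $a=2$, each vertex is sampled at most $2b$ times, except with probability $Ne^{-\Omega(b)}$. The exceptional event contributes negligibly, since $h$ is bounded. Given $z$ with $\|z\|_1\le m$ and $\|z\|_\infty\le2$, put $\nu_x=\sum_{i:X_i=x}z_i$.

The vector $\nu/(20b)$ has $\ell_\infty$ norm at most $1$ and $\ell_1$ norm at most $K$. It is therefore a convex combination of vectors $\mathbf 1_S-\mathbf 1_{S'}$ with $S,S'\subseteq\mathcal V$ and $|S|,|S'|\le K$. Item 3 gives

$$\Big|\sum_{i<j}z_iz_j\big(h(X_i,X_j)-\theta\big)\Big|\le|\nu^\top h\,\nu|+8m+m^2|\theta|\lesssim b^2K^{3/2}\sqrt{\log N}.$$

Dividing by $n^2=b^2N^2$ proves (A.9).

**The test succeeds.** By (A.9) and the accuracy assumption, the expected error of $\mathcal A$ on $P^n$ is

$$O\Big(\frac{N^{1/4-\eta}K^{3/2}\sqrt{\log N}}{N^2}\Big)+n^{-2}=o\Big(\frac{K^2}{N^2}\Big).$$

Under the null, the test samples from $P$, so it errs with probability $o(1)$.

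Under the alternative, $\mathcal A$ run on $P^n$ exceeds the threshold with probability $1-o(1)$. The uniform sample used by the test can be coupled with a sample from $P^n$ at expected Hamming distance $nK/N=1/(20\epsilon)$. By (3), this changes the probability by at most $1/20$. The test therefore errs with probability at most $1/20+o(1)$, contradicting the conjecture. ∎

## A.6 Particular kernels

For a symmetric canonical function $f$ of $b\le k$ variables and $p\ge2$, we have

$$\Big\|\sum_{|A|=b}f(X_A)\Big\|_p\lesssim p^{b/2}\,\Big\|\Big(\sum_{|A|=b}f(X_A)^2\Big)^{1/2}\Big\|_p. \tag{A.10}$$

This is standard [6, Chapter 3]. To derive it, color the indices randomly with $b$ colors. The sum is $b^b/b!$ times the expected sum over sets containing every color. Symmetrize in each color class, at a cost of a factor 2 each, and apply (A.8).

By (A.4), for $|T|=a$,

$$|\hat h(T)-\theta|\lesssim\sum_{b=0}^{k-a}n^{-b}\,|W_b([n])_T|. \tag{A.11}$$

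**Proof of Proposition 3.** The argument follows the pattern of the moment bounds in [8]. Condition on $X_T$, and put $f=g_{a,b}(X_T;\cdot)$.

Fix $j$ arguments of $f$. As a function of the remaining $b-j$ arguments, $f$ is the canonical projection of a signed sum of $2^j$ functions of the form $\bar h_{a+j'+b-j}$ with $j'\le j$. By Jensen's inequality, $\zeta_{a,b}$ is nondecreasing in $a$. So the second moment of $f$ in the remaining arguments is at most $4^j\zeta_{a+j,b-j}$.

Let $q=\lceil\log n\rceil$, and expand $\mathbb E(\sum_Af(X_A)^2)^q$ as a sum over $A_1,\dots,A_q$. The earlier sets cover at most $qb$ indices. Thus at most $(qb)^jn^{b-j}$ choices of the last set meet them in exactly $j$ indices. Integrating out the new variables, one set at a time, gives

$$\Big\|\sum_Af(X_A)^2\Big\|_q\lesssim q^b\sum_{j=0}^bn^{b-j}\zeta_{a+j,b-j}.$$

By (A.10) with $p=2q$, (A.11) and $1/n\le\delta$,

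$$\delta^a\|\hat h(T)-\theta\|_{2q}\lesssim q^k\sum_{b=0}^{k-a}\sum_{j=0}^b\delta^{a+j}\,n^{-(b-j)/2}\sqrt{\zeta_{a+j,b-j}} .$$

Taking the maximum over at most $n^a$ sets $T$ costs a factor $n^{a/(2q)}\lesssim1$. ∎

**Proof of Corollaries 1 and 2.** We have $\|g_{a,b}\|_p\le2^b\sigma$, and $g_{a,b}=0$ almost surely when $a+b<r$. By (A.10), Minkowski's inequality and (A.11),

$$\|\hat h(T)-\theta\|_p\lesssim p^{k/2}\sigma\,n^{-(r-a)_+/2}.$$

Hölder's inequality gives $\operatorname{top}^a(d)\lesssim M^{a(1-1/p)}(\sum_T|d_T|^p)^{1/p}$. Put $x=(M/n)^{1-1/p}\le1$. The expected $a$-th term of (6), with $\vartheta=\theta$, is then

$$\lesssim p^{k/2}\sigma\,x^an^{-(r-a)_+/2}\le p^{k/2}\sigma\max(x,n^{-1/2})^r .$$

This proves Corollary 1.

For Corollary 2, note that $|U_n|\le R$ with probability tending to one. Apply (6) with $\vartheta=U_n$. The term $a=0$ vanishes, and the other terms obey the bound above up to a constant. The assumption on $\epsilon$ gives $x=o(n^{-1/2})$. Hence every term with $a\ge1$ is $o_P(n^{-r/2})$, and $\gamma=o(n^{-r/2})$. ∎

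**Proof of Corollary 3.** Let $s=r_n^2/4$ be the edge probability, so that $1/n\le\delta\le s$. Rotation invariance gives $\bar h_1=0$. Also $\theta\le s^2$. The conditional probability of a triangle given two points is at most $s$, and it is zero unless they are adjacent. Therefore

$$\zeta_{0,1}=\zeta_{1,0}=0,\qquad\zeta_{0,2},\zeta_{1,1}\le s^3,\qquad\zeta_{0,3},\zeta_{1,2},\zeta_{2,0}\le s^2,\qquad\zeta_{2,1}\le2s,\qquad\zeta_{3,0}\le1 .$$

Using $1/n\le\delta\le s$ and $\delta/\sqrt n\le1/n+\delta^2$, each term of the sum in Proposition 3 is $\lesssim s^{3/2}/n+s\delta^2$. Theorem 2 gives the upper bound.

For the lower bound, split the first $\lfloor n/2\rfloor$ points into disjoint pairs. Since $ns\ge1$, some pair is adjacent with probability bounded away from zero. Each later point is adjacent to both members of that pair with probability $\gtrsim s$. Hence $\mathbb E\max_{|T|=2}\hat h(T)\gtrsim s$, while $\theta\le s^2$. For small $s$, the term $a=2$ of $\Psi$ is therefore $\gtrsim s\delta^2$. ∎
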